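\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\LB}{LB}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\RP}{\mathbf{RP}^2}
\newcommand{\Dom}{\mathfrak{S}}
\newcommand{\Cx}{\mathcal{C}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

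\title[Virtually embedding $\Out(G)$]{Virtually embedding $\Out(G)$ in a hierarchically hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the free products $G$ of at least four nontrivial groups for which a finite index subgroup of $\Out(G)$ embeds in a hierarchically hyperbolic group. There is exactly one, the universal Coxeter group $W_4$, and $\Out(W_4)$ has index two in the mapping class group of the projective plane with four marked points. The same obstruction shows that a loop braid group on three or more loops is not virtually a subgroup of any mapping class group.
\end{abstract}
\maketitle

We say that a group $\Gamma$ \textbf{virtually embeds} in a group $H$ if some finite index subgroup of $\Gamma$ is isomorphic to a subgroup of $H$. The targets we have in mind are the \emph{hierarchically hyperbolic groups} of Behrstock, Hagen and Sisto \cite{BHS17,BHS19}. They include hyperbolic groups, right-angled Artin groups and mapping class groups of orientable surfaces of finite type.

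Outer automorphism groups of free products are usually studied by analogy with mapping class groups. We ask when the analogy can be turned into an embedding, or at least when $\Out(G)$ can be placed inside some group with the same hierarchical geometry. The question is most delicate for free products of finite groups, such as the \textbf{universal Coxeter group}
\[ W_n = \langle x_1,\dots,x_n \mid x_i^2 = 1\rangle, \]
because these have no transvections. If there are at most three finite factors then $\Out(G)$ is virtually free \cite{MM96}. We settle all the remaining cases, without any assumption on the factors.

\begin{alphtheorem}\label{thm:main}
Let $G$ be a free product of at least four nontrivial groups. The following are equivalent:
\begin{enumerate}
\item $\Out(G)$ virtually embeds in a hierarchically hyperbolic group;
\item $\Out(G)$ embeds in the mapping class group of the sphere with eight marked points;
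\item $G \cong W_4$.
\end{enumerate}
\end{alphtheorem}

In particular $\Out(W_n)$ is not hierarchically hyperbolic for $n \geq 5$. The single positive case comes from an exceptional isomorphism. We write $\MCG(\RP,4)$ for the group of isotopy classes of diffeomorphisms of the projective plane which preserve a set of four points.

\begin{alphtheorem}\label{thm:W4}
The group $\Out(W_4)$ is isomorphic to a subgroup of index two in $\MCG(\RP,4)$. In particular it is automatic, it is virtually an extension of one finitely generated free group by another, and it is good in the sense of Serre.
\end{alphtheorem}

All the negative cases are explained by one subgroup. Given a group $F$ we set
\[ D(F) = (F \ast F) \rtimes F, \]
where $f \in F$ acts on each of the two free factors as conjugation by $f$. This is the double of $F \times F$ along its diagonal.

\begin{alphtheorem}\label{thm:double}
If $F$ is a nonabelian free group, then $D(F)$ does not virtually embed in any hierarchically hyperbolic group. The same therefore holds for the loop braid group $\LB_n$ when $n \geq 3$, and for $\Aut(G)$ when $G \not\cong W_3$ is a free product of at least three nontrivial groups.
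\end{alphtheorem}

Both restrictions are needed, since $\LB_2$ is virtually free and $\Aut(W_3)$ embeds in $\Out(W_4)$. It follows from Theorems~\ref{thm:main} and~\ref{thm:double} that the groups excluded there are not virtually subgroups of a braid group, of a mapping class group or of a right-angled Artin group. We do not decide whether $\Out(W_4)$ itself carries a hierarchically hyperbolic structure, and we make no claim about the linearity of the excluded groups.

The paper has three sections. Section~\ref{sec:context} describes earlier work, and collects in Section~\ref{sec:hhg} the facts about hierarchically hyperbolic groups that we use. In Section~\ref{sec:obstruction} we prove that $D(F)$ is an obstruction (Proposition~\ref{prop:obstruction}). Section~\ref{sec:applications} contains the applications. We first locate $D(F)$ in automorphism groups of free products and in loop braid groups, and then treat $W_4$ by sorting configurations of four points in $\RP$ according to their collinearities.

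\section{Automorphism groups and mapping class groups}\label{sec:context}

The classical coincidence in this subject is due to Dyer, Formanek and Grossman \cite{DFG82}: the braid group on four strands, modulo its center, has index two in $\Aut(F_2)$. Since $\Aut(F_2) \cong \Aut(W_3)$ (see \cite{PRW10}), the group $\Aut(W_3)$ is virtually a mapping class group. Theorem~\ref{thm:W4} is a coincidence of the same kind for a larger group.

For free groups of higher rank there are two well known obstructions.
\begin{itemize}
\item The groups $\Aut(F_n)$ and $\Out(F_n)$ have exponential Dehn function for $n \geq 3$ \cite{BV12}, whereas hierarchically hyperbolic groups satisfy a quadratic isoperimetric inequality \cite{BHS19}. This does not exclude embeddings.
\item For $n \geq 3$ the group $\Aut(F_n)$ contains the nonlinear groups of Formanek and Procesi \cite{FP92}, in which a stable letter conjugates a factor of $F \times F$ to the diagonal. Brendle and Hamidi-Tehrani \cite{BHT01} showed that such groups do not occur in mapping class groups.
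\end{itemize}
The Formanek--Procesi subgroups are made of transvections. By contrast, $D(F)$ can be made of partial conjugations alone, which exist in every free product. As in \cite{BHT01}, our argument compares the support of a diagonal subgroup with the supports of the two factors. Subsurfaces are replaced by the eyries of Petyt and Spriano \cite{PS23}. An extra step is then needed, because elements of a hierarchically hyperbolic group with orthogonal supports need not have commuting powers, as irreducible lattices in products of trees show.

For free products of at least four finite groups, Das \cite{Das} proved that $\Out(G)$ is thick, and hence not relatively hyperbolic. Guerch \cite{Gue} showed that every automorphism of $\Out(W_n)$ is inner when $n \geq 5$, while $\Out(\Out(W_4))$ has order two. Theorem~\ref{thm:W4} gives a geometric meaning to this extra automorphism (Remark~\ref{rem:exotic}).

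\subsection{Hierarchically hyperbolic groups}\label{sec:hhg}

We refer to \cite{BHS19} for the definition, and to \cite[Section 2]{DHS20} for the conventions on equivariance. A hierarchically hyperbolic group $H$ acts on a set $\Dom$ of \textbf{domains}. Each domain $V$ has a hyperbolic space $\Cx V$ and a projection $\pi_V$ sending elements of $H$ to uniformly bounded subsets of $\Cx V$. We put
\[ d_V(x,y) = \diam\bigl(\pi_V(x) \cup \pi_V(y)\bigr), \qquad \text{so that } d_{gV}(gx,gy) = d_V(x,y). \]
The stabilizer of $V$ acts by isometries on $\Cx V$, and $\pi_V$ is equivariant. Two distinct domains are nested (written $V \pnest U$), orthogonal or transverse. These relations are $H$-invariant. There is a constant $E$, which is also a hyperbolicity constant for all the spaces $\Cx V$, such that the following hold.

\begin{enumerate}
\renewcommand{\labelenumi}{(H\arabic{enumi})}
\item Chains for $\nest$ have bounded length, and no domain is nested in two orthogonal domains. If $V \pnest U$, or if $V$ and $U$ are transverse, there is a subset $\rho^V_U \subset \Cx U$ of diameter at most $E$, and $g\rho^V_U = \rho^{gV}_{gU}$.
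\item For each $g \in H$ the number $\|g\| = \sup_V d_V(1,g)$ is finite. For each $R$ only finitely many $g$ have $\|g\| \leq R$.
\item If $V \pnest U$ and some geodesic from $\pi_U(x)$ to $\pi_U(y)$ misses the $E$-neighborhood of $\rho^V_U$, then $d_V(x,y) \leq E$.
\item \cite[Lemma 2.5]{BHS19} For each $M$ there is $N$ with the following property. If $N$ distinct domains $V$ satisfy $d_V(x,y) \geq E$, then one of them is properly nested in a domain $V'$ with $d_{V'}(x,y) \geq M$.
\item \cite[Theorem 5.1]{PS23} Every infinite subgroup $J < H$ has a finite nonempty set of pairwise orthogonal domains, called its \textbf{eyries}, such that $\pi_W(J)$ is unbounded for each eyrie $W$, and every $V$ with $\pi_V(J)$ unbounded is nested in an eyrie.
\item \cite[Theorem 3.1]{DHS20} If $g$ fixes $U$ and $\pi_U(\langle g \rangle)$ is unbounded, then $g$ is loxodromic on $\Cx U$.
\end{enumerate}

Thus the eyries of $J$ are the maximal domains on which $J$ has unbounded projection. By (H2) they do not change when $J$ is replaced by a finite index subgroup, and they are permuted by the normalizer of $J$.

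We also use the basic theory of a group $J$ of isometries of a hyperbolic space (see for instance \cite[Section 3]{CCMT15}). Its limit set $\Lambda$ is nonempty if and only if orbits are unbounded, and $|\Lambda| \geq 2$ if and only if $J$ contains a loxodromic element. An isometry centralizing $J$ fixes $\Lambda$ pointwise. A group fixing three boundary points has bounded orbits. A group preserving a pair of boundary points has its limit set inside that pair.

\section{An obstruction to virtual embeddings}\label{sec:obstruction}

Throughout this section $H$ is a hierarchically hyperbolic group.

\subsection{Bounded projections}

We begin with a uniform version of (H5).

\begin{lemma}\label{lem:uniform}
Let $J < H$ be infinite. There is $B$ such that $d_V(1,h) \leq B$ for all $h \in J$ and all domains $V$ which are not nested in an eyrie of $J$.
\end{lemma}

\begin{proof}
Let $\mathfrak U$ be the set of such domains. It is $J$-invariant, it contains every domain in which one of its members is nested, and $\pi_V(J)$ is bounded for each $V \in \mathfrak U$. The \emph{level} of a domain is the maximal length of a chain below it. Levels are bounded and $J$-invariant.

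Suppose that the lemma fails. Let $\mathfrak L$ consist of the members of $\mathfrak U$ of the highest level at which it fails. The projections of $J$ to members of $\mathfrak U$ of higher level are uniformly bounded. So by (H4) there is $N$ such that, for each $h \in J$, fewer than $N$ domains $V \in \mathfrak L$ satisfy $d_V(1,h) \geq E$.

Let $m$ be the largest integer such that, for every $R$, some $h \in J$ has $d_V(1,h) > R$ for at least $m$ domains $V \in \mathfrak L$. Then $1 \leq m < N$. Choose $R_0$ such that no $h \in J$ has $d_V(1,h) > R_0$ for $m+1$ domains of $\mathfrak L$. Take $b \in J$ and a set $S \subset \mathfrak L$ of $m$ domains with $d_V(1,b) > 2R_0$. Then take $b' \in J$ and a set $S' \subset \mathfrak L$ of $m$ domains with
\[ d_V(1,b') > 2R_0 + \max_{W \in S} \diam \pi_W(J). \]
The sets $S$ and $S'$ are disjoint. By the choice of $R_0$ we have $d_V(1,b') \leq R_0$ for $V \in S$, and $d_V(1,b) \leq R_0$ for $V \in S'$. Hence $d_V(b,b') > R_0$ for all $2m$ domains in $S \cup S'$. After translating by $b^{-1}$, this contradicts the choice of $R_0$.
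\end{proof}

The next two lemmas are standard consequences of (H3).

\begin{lemma}\label{lem:fixedpoint}
Suppose that $g \in H$ fixes two domains $V \pnest U$, and fixes a point $\xi \in \partial \Cx U$ which is a limit of points of $\pi_U(H)$. Then $\pi_V(\langle g \rangle)$ is bounded.
\end{lemma}

\begin{proof}
Take a base point $o \in \rho^V_U$. Every power of $g$ fixes $\xi$ and moves $o$ by at most $E$. Choose $y \in H$ such that the Gromov product of $\pi_U(y)$ with $\xi$ is large compared to $E$. The same then holds for every $\pi_U(g^jy)$. So the geodesics from $\pi_U(y)$ to $\pi_U(g^jy)$ miss the $E$-neighborhood of $\rho^V_U$. By (H3) we get $d_V(y,g^jy) \leq E$, and therefore $d_V(1,g^j) \leq E + 2d_V(1,y)$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:loxodromic}
If $g$ fixes $U$ and is loxodromic on $\Cx U$, then $d_V(1,g^n)$ is bounded independently of $n \in \ZZ$ and of $V \pnest U$.
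\end{lemma}

\begin{proof}
The sequence $\pi_U(g^i)$ is a quasi-geodesic. By the Morse lemma and (H3) there is $R$, independent of $V$, such that $d_V(g^a,g^b) \leq E$ whenever $\pi_U(g^i)$ is more than $R$ away from $\rho^V_U$ for all $a \leq i \leq b$. The indices $i$ for which $\pi_U(g^i)$ is within $R$ of $\rho^V_U$ lie in an interval whose length is at most some $T$ independent of $V$. Hence $d_V(1,g^n) \leq 2E + (T+2)\|g\|$.
\end{proof}

\subsection{Doubles along the diagonal}

Let $F$ be a nonabelian free group. Denote by $\ell, \ell', \delta : F \to D(F)$ the inclusions of the two free factors and of the acting group. Put
\[ c(f) = \ell(f)^{-1}\delta(f), \qquad c'(f) = \ell'(f)^{-1}\delta(f). \]
Since $\delta(f)$ acts on $\ell(F)$ as $\ell(f)$ does, $c(f)$ centralizes $\ell(F)$, and it follows that $c$ is a homomorphism. The same goes for $c'$. We write $L, L', \Delta, C, C'$ for the images of these five maps. Then $D(F)$ is generated by the direct products $LC$ and $L'C'$, and $\Delta$ is the diagonal of both.

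If $F_0 < F$ then $D(F_0) < D(F)$ in the obvious way. Every finite index subgroup of $D(F)$ contains $D(F_0)$ for some finite index subgroup $F_0$. So the first assertion of Theorem~\ref{thm:double} is equivalent to the following.

\begin{prop}\label{prop:obstruction}
No hierarchically hyperbolic group contains $D(F)$.
\end{prop}

\begin{proof}
Suppose that $D = D(F) < H$. Replacing $F$ by a finite index subgroup, we may assume that each of $LC$, $L'C'$ and $\Delta$ fixes all of its own eyries. For an eyrie $U$ of $\Delta$ let $\Lambda_U \subset \partial \Cx U$ be the limit set of $\Delta$. Call $U$ \emph{thin} if $|\Lambda_U| = 2$, and \emph{large} if $|\Lambda_U| \geq 3$.

\smallskip
\emph{Step 1. If $U$ is thin or large, then $D$ fixes $U$ and preserves $\Lambda_U$. If $U$ is large, then one of $L, C$ and one of $L', C'$ fix $\Lambda_U$ pointwise.}

By symmetry it suffices to consider $LC$. The domain $U$ is nested in an eyrie $U'$ of $LC$. Let $\Lambda(L)$ and $\Lambda(C)$ be the limit sets in $\partial \Cx U'$. They are not both empty. The argument below is symmetric in $L$ and $C$, so we assume that $|\Lambda(L)| \geq |\Lambda(C)|$. Note that $C$ fixes $\Lambda(L)$ pointwise.

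Suppose that $|\Lambda(L)| \geq 3$. Then $C$ has bounded orbits in $\Cx U'$, so the orbits of $\Delta$ and of $L$ are at finite Hausdorff distance. In particular $\pi_{U'}(\Delta)$ is unbounded. Hence $U = U'$ and $\Lambda_U = \Lambda(L)$, which proves the claim in this case.

Suppose that $|\Lambda(L)| \leq 2$. Take $g = \ell(f)c(f) \in \Delta$ loxodromic on $\Cx U$. As $g^2$ fixes a point of $\Lambda(L)$, Lemma~\ref{lem:fixedpoint} shows that $U = U'$. Stable translation length is subadditive on commuting isometries, so $\ell(f)$ or $c(f)$ is loxodromic. Thus $\Lambda(L)$ is a pair of points. This pair is preserved by $LC$, so it equals $\Lambda_U$, and $U$ is thin.

\smallskip
\emph{Step 2. There is a nontrivial subgroup $K < L \ast L'$ which is normal in $D$ and fixes $\Lambda_U$ pointwise for every thin or large $U$.}

For such a $U$ let $K_U$ be the pointwise stabilizer of $\Lambda_U$ in $L \ast L'$. It is normal in $D$ by Step~1. If $U$ is thin then $K_U$ has index at most two in $L \ast L'$. If $U$ is large, then either $K_U$ contains one of $L, L'$, or else both $C$ and $C'$ fix $\Lambda_U$ pointwise. In the latter case $K_U$ contains the elements
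\[ \ell(f)^{-1}\ell'(f) = c(f)c'(f)^{-1}. \]
So $K_U$ is always nontrivial. Finitely many nontrivial normal subgroups of a free group have nontrivial intersection, and we let $K$ be the intersection of $L \ast L'$ with all the $K_U$.

\smallskip
\emph{Step 3. There is $B$ such that $d_V(1,k) \leq B$ whenever $k \in K$ and $V$ is nested in a large eyrie of $\Delta$.}

Let $U$ be large and let $W$ be an eyrie of $K$. Since $K$ fixes three points of $\partial \Cx U$, it has bounded orbits in $\Cx U$, and so $W \neq U$. Since $K$ is normal in $D$, a finite index subgroup $D_0 < D$ fixes both $U$ and $W$. If $W \pnest U$, or if $W$ is transverse to $U$, then $D_0 \cap \Delta$ preserves the bounded set $\rho^W_U$. If $U \pnest W$, then $D_0 \cap K$ preserves the bounded set $\rho^U_W$. Both are impossible, as $U$ is an eyrie of $\Delta$ and $W$ is an eyrie of $K$. Hence $W$ is orthogonal to $U$. By (H1) no domain nested in $U$ is nested in an eyrie of $K$, and Lemma~\ref{lem:uniform} applies.

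\smallskip
\emph{Step 4. Conclusion.}

Take $1 \neq k \in K$. Let $u \in F$ be one of the syllables of $k$ in the free product $L \ast L'$, and choose $f \in F$ which does not commute with $u$. Put $g = \delta(f)$ and $k_n = g^nkg^{-n} \in K$. No nontrivial power of $f$ commutes with $u$, so the $k_n$ are pairwise distinct. We show that $d_V(1,k_n)$ is bounded independently of $n$ and $V$. This contradicts (H2).

If $V$ is nested in a large eyrie of $\Delta$, the bound is given by Step~3.

If $V$ is a thin eyrie of $\Delta$, then every $k_n$ fixes both points of $\Lambda_V$, and has the same stable translation length as $k$. An isometry fixing two given boundary points moves a given base point by at most its stable translation length plus a constant. So $d_V(1,k_n)$ is bounded, and there are only finitely many such $V$.

Let $\mathfrak V$ be the set of all other domains. It is $D$-invariant by Step~1. We claim that there is $B'$ with
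\begin{equation}\label{eq:cyclic}
d_V(1,g^n) \leq B' \qquad \text{for all } V \in \mathfrak V \text{ and } n \in \ZZ .
\end{equation}
For domains not nested in an eyrie of $\langle g \rangle$ this is Lemma~\ref{lem:uniform}. Otherwise $V \nest V_0 \nest U$, where $V_0$ is an eyrie of $\langle g \rangle$ and $U$ is an eyrie of $\Delta$. Since $V \in \mathfrak V$, the eyrie $U$ is not large. So a power of $g$ fixes $V_0$ and a point of $\Lambda_U$, and Lemma~\ref{lem:fixedpoint} gives $V_0 = U$. By (H6) the element $g$ is loxodromic on $\Cx U$. Thus $U$ is thin, and $V \neq U$ because $V \in \mathfrak V$. Lemma~\ref{lem:loxodromic} now proves \eqref{eq:cyclic}.

Finally, for $V \in \mathfrak V$ the triangle inequality along $1,\ g^n,\ g^nk,\ k_n$ gives
\[ d_V(1,k_n) \leq d_V(1,g^n) + d_{g^{-n}V}(1,k) + d_{k^{-1}g^{-n}V}(1,g^{-n}) \leq 2B' + \|k\|. \qedhere \]
\end{proof}

\section{Applications}\label{sec:applications}

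\subsection{Free products}

\begin{lemma}\label{lem:partial}
Let $G = A \ast B$ with $B \neq \{1\}$, and let $F < A$ be a nonabelian free group. For $f \in F$ let $\delta_f \in \Aut(G)$ be conjugation by $f$ on $A$ and the identity on $B$. Then the subgroup generated by $\Inn(G)$ and the $\delta_f$ contains $D(F)$.
\end{lemma}

\begin{proof}
The center of $G$ is trivial, so we identify $G$ with $\Inn(G)$. Take $1 \neq x \in B$. The subgroups $F$ and $xFx^{-1}$ generate their free product. The map $f \mapsto \delta_f$ is a homomorphism, and
\[ \delta_f(u) = fuf^{-1}, \qquad \delta_f(xux^{-1}) = x(fuf^{-1})x^{-1} \qquad (u \in F). \]
This defines a homomorphism $D(F) \to \Aut(G)$ which is injective on $F \ast F$. It remains to see that $\delta_f$ is not inner for $f \neq 1$. An element of $G$ inducing $\delta_f$ normalizes both $A$ and $B$, so it lies in $A \cap B = \{1\}$. But $\delta_f$ is nontrivial on $F$.
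\end{proof}

We pass from $\Aut$ to $\Out$ by fixing pointwise a subgroup with small centralizer. This device is used by Carette \cite{Car} to lift outer automorphisms virtually, and we only need its simplest case.

\begin{lemma}\label{lem:fix}
If $G_0$ and $Q$ are nontrivial groups, then extension by the identity on $Q$ induces an injection $\Aut(G_0) \to \Out(G_0 \ast Q)$.
\end{lemma}

\begin{proof}
If the extension is conjugation by $g$, then $g$ normalizes both $G_0$ and $Q$. Hence $g \in G_0 \cap Q = \{1\}$.
\end{proof}

A free product of nontrivial groups contains a nonabelian free group if it has three factors, or if it has two factors which are not both of order two.

\begin{corollary}\label{cor:freeproducts}
Let $G = G_1 \ast \dots \ast G_n$ with all $G_i$ nontrivial.
\begin{enumerate}
\item If $n \geq 3$ and $G \not\cong W_3$, then $\Aut(G)$ does not virtually embed in a hierarchically hyperbolic group.
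\item If $n \geq 4$ and $G \not\cong W_4$, then $\Out(G)$ does not virtually embed in a hierarchically hyperbolic group.
\end{enumerate}
\end{corollary}

\begin{proof}
Order the factors so that $|G_1| \geq 3$, if this is possible. In case (1) the group $A = G_1 \ast \dots \ast G_{n-1}$ contains a nonabelian free group $F$, so $\Aut(G)$ contains $D(F)$ by Lemma~\ref{lem:partial}. In case (2) the same holds for $\Aut(G_1 \ast \dots \ast G_{n-1})$, which embeds in $\Out(G)$ by Lemma~\ref{lem:fix}. Now apply Proposition~\ref{prop:obstruction}.
\end{proof}

\subsection{Loop braid groups}

The \textbf{loop braid group} $\LB_n$ is the group of automorphisms of the free group $F_n = \langle y_1,\dots,y_n \rangle$ which send each $y_i$ to a conjugate of some $y_j$. It is the motion group of $n$ unlinked oriented circles in $\RR^3$ \cite{Gol81}.

For $n \geq 3$ we apply Lemma~\ref{lem:partial} with $F = A = \langle y_1,y_2 \rangle$ and $B = \langle y_3,\dots,y_n \rangle$. The inner automorphisms and the $\delta_f$ all lie in $\LB_n$, so $\LB_n$ contains $D(F)$. Together with Proposition~\ref{prop:obstruction} and Corollary~\ref{cor:freeproducts}, this completes the proof of Theorem~\ref{thm:double}.

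\subsection{The universal Coxeter group of rank four}

We prove Theorem~\ref{thm:W4} by comparing two presentations. Let $S_3 < S_4$ be the stabilizer of $1$. For $j = 2,3,4$ let $c_j \in S_4$ be the double transposition exchanging $1$ and $j$. Let $S_4'$ be a second copy of $S_4$, with corresponding elements $c_j'$.

\begin{lemma}\label{lem:outW4}
The group $\Out(W_4)$ is the quotient of $S_4 \ast_{S_3} S_4'$ by the relation $(c_4c_2')^4 = 1$.
\end{lemma}

\begin{proof}
For $i \neq j$ let $\alpha_{ij}$ send $x_i$ to $x_jx_ix_j$ and fix the other generators. By the presentation of Fouxe-Rabinovitch (see \cite{Gil87}), $\Aut(W_4)$ is the semidirect product of the group generated by the $\alpha_{ij}$ with the group $S_4$ permuting the indices. The defining relations among the $\alpha_{ij}$ are
\[ \alpha_{ij}^2 = 1, \qquad [\alpha_{ij},\alpha_{kj}] = 1, \qquad [\alpha_{ij},\alpha_{kl}] = 1, \qquad [\alpha_{ij}\alpha_{kj},\alpha_{ik}] = 1, \]
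where different letters stand for different indices. We obtain $\Out(W_4)$ by adding the relations $\alpha_{ij}\alpha_{kj}\alpha_{lj} = 1$. The fourth family then reads $[\alpha_{lj},\alpha_{ik}] = 1$, so it is redundant.

Let $V_j$ be the Klein four-group whose nontrivial elements are the $\alpha_{ij}$ with $i \neq j$. We have shown that $\Out(W_4)$ is the quotient of
\[ (V_1 \ast V_2 \ast V_3 \ast V_4) \rtimes S_4 \;\cong\; S_4 \ast_{S_3} (V_1 \rtimes S_3) \]
by the relations $[\alpha_{ij},\alpha_{kl}] = 1$. These form a single $S_4$-orbit. Identify $V_1 \rtimes S_3$ with $S_4'$ by $\alpha_{j1} \mapsto c_j'$. Since $c_4\alpha_{21}c_4 = \alpha_{34}$, we have $[\alpha_{34},\alpha_{21}] = (c_4\alpha_{21})^4$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:RP2}
The group $\MCG(\RP,4)$ is the quotient of $S_4 \ast_{S_3} (S_3 \times \langle \tau \rangle)$, where $\tau$ has order two, by the relation
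\[ \bigl((2\,4)\,\tau\,c_2\bigr)^8 = 1 . \]
\end{prop}

\begin{proof}
Let $X$ be the manifold of four-element subsets of $\RP$. For a connected $\SO(3)$-invariant subset $Z \subset X$, let $\Pi(Z)$ be the fundamental group of the Borel construction $E\SO(3) \times_{\SO(3)} Z$. The inclusion $\SO(3) \to \Diff(\RP)$ is a homotopy equivalence \cite{EE69}, and $\Diff(\RP)$ acts transitively on $X$. Hence $\Pi(X) = \MCG(\RP,4)$. Similarly, since $\PGL_3(\RR)$ deformation retracts onto $\SO(3)$, if $Z$ is an orbit of $\PGL_3(\RR)$ then $\Pi(Z)$ is the group of components of a point stabilizer.

Write $X = X_0 \sqcup X_1 \sqcup X_2$, where a configuration lies in $X_0$ if no three of its points are collinear, in $X_1$ if exactly three are, and in $X_2$ if all four are. Then $X_2$ is a closed connected submanifold of codimension two, and $X_1$ is a hypersurface which is closed in $X \smallsetminus X_2$.

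\smallskip
\emph{The complement of $X_2$.} The set $X_0$ is a single orbit of $\PGL_3(\RR)$. The stabilizer of a configuration permutes its points as $S_4$, faithfully. So the action on the four points identifies $\Pi(X_0)$ with $S_4$.

The set $X_1$ is also a single orbit. Place the three collinear points on the line $z = 0$, and the remaining point, labelled $1$, at $[0:0:1]$. The stabilizer consists of the linear maps of the plane $z = 0$ which permute three given lines through the origin. It is isomorphic to $S_3 \times \RR^*$. So $\Pi(X_1)$ has order $12$, and the class $\tau$ of $\diag(1,1,-1)$ is central in it and fixes the four points. Locally $X_1$ is defined by the vanishing of the determinant of three vectors, and $\tau$ changes the sign of this determinant. Thus $\tau$ exchanges the two sides of $X_1$. It follows that $\Pi(X_1) = S_3 \times \langle \tau \rangle$, where $S_3$ is the subgroup preserving the sides, identified by its action on the points.

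We apply van Kampen's theorem to $X_0$ and an invariant tubular neighborhood of $X_1$. Their intersection is connected, and its group $\Pi$ is the side-preserving subgroup $S_3$. Hence
\[ \Pi(X \smallsetminus X_2) = S_4 \ast_{S_3} (S_3 \times \langle \tau \rangle). \]
The group $\Pi(X)$ is the quotient of this group by a meridian of $X_2$, which we now compute.

\smallskip
\emph{A meridian of $X_2$.} For a function $h(\varphi) = a\cos 3\varphi + b \sin 3\varphi$, consider the configuration
\[ Q_h = \bigl\{\, [\cos\varphi : \sin\varphi : h(\varphi)] \;:\; \varphi \in \tfrac{\pi}{4}\ZZ \,\bigr\}. \]
It has four points, because $h(\varphi+\pi) = -h(\varphi)$. The functions $\cos\varphi$, $\sin\varphi$, $\cos 3\varphi$, $\sin 3\varphi$ form a basis for the functions on $\{0,\frac{\pi}{4},\frac{\pi}{2},\frac{3\pi}{4}\}$. So the plane formed by the $Q_h$ meets $X_2$ only at $h = 0$, and does so transversally. For the same reason, the collinearity of three given points of $Q_h$ is a nontrivial linear condition on $(a,b)$.

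The circle $\Sigma$ given by $h = \sin(3\varphi - \psi)$, for $\psi \in \RR/2\pi\ZZ$, is therefore a meridian of $X_2$. It crosses $X_1$ transversally, in at most eight points. One of them is $\psi = 0$, since $\sin 3\varphi = \sin\varphi$ for $\varphi = 0, \frac{\pi}{4}, \frac{3\pi}{4}$. Label the points $\varphi = \frac{\pi}{2}, \frac{\pi}{4}, 0, \frac{3\pi}{4}$ by $1,2,3,4$ respectively. At $\psi = 0$ the point off the line is then the point $1$.

For $\theta \in \frac{\pi}{8}\ZZ$, the half-turn about the axis $(\cos\theta,\sin\theta,0)$ acts by $\varphi \mapsto 2\theta - \varphi$ and $z \mapsto -z$. So it preserves $\Sigma$, on which it acts by $\psi \mapsto 6\theta - \psi$. Let $r_0$ and $r_1$ be the half-turns with $\theta = 0$ and $\theta = \frac{3\pi}{8}$. They generate a dihedral group of order $16$, and they act on $\Sigma$ as the reflections in the two ends of the arc $0 \leq \psi \leq \frac{\pi}{8}$. In particular $\Sigma$ meets $X_1$ exactly at the multiples of $\frac{\pi}{4}$, and this arc lies in $X_0$ apart from its end $\psi = 0$.

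The quotient orbifold of $\Sigma$ is this arc with two mirror ends. Its fundamental group is $\langle r_0 \rangle \ast \langle r_1 \rangle$, and the loop $\Sigma$ represents $(r_0r_1)^8$. Choose the base point on the arc. The element $r_1$ fixes a configuration in $X_0$, whose points it permutes as $(1\,2)(3\,4) = c_2$. The element $r_0$ fixes a configuration in $X_1$, permutes its points as $(2\,4)$, and exchanges the sides of $X_1$. So in $\Pi(X \smallsetminus X_2)$ we have $r_1 = c_2$ and $r_0 = (2\,4)\tau$. This gives the stated relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W4}]
Put $s = (2\,4)$. Consider the homomorphism from $S_4 \ast_{S_3} (S_3 \times \langle \tau \rangle)$ onto $\ZZ/2\ZZ$ which kills $S_4$. Its kernel is $S_4 \ast_{S_3} S_4'$, where $S_4' = \tau S_4 \tau$. Since $\tau$ commutes with $s$ and $sc_2s = c_4$, the relator of Proposition~\ref{prop:RP2} is
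\[ \mu = (s\tau c_2)^8 = (c_4'c_2)^4, \]
which lies in this kernel. So $\MCG(\RP,4)$ has a subgroup of index two which is the quotient of $S_4 \ast_{S_3} S_4'$ by $\mu$ and $\tau\mu\tau = (c_4c_2')^4$. These two relations are equivalent, because $s\mu s = (c_2'c_4)^4$. By Lemma~\ref{lem:outW4} this subgroup is isomorphic to $\Out(W_4)$.

Mapping class groups of compact surfaces with marked points, orientable or not, are automatic \cite{Mos95}, and automaticity passes to finite index subgroups. The mapping class group of $\RP$ with two marked points is finite. Two applications of the Birman exact sequence thus show that $\MCG(\RP,4)$ is virtually an extension of $F_2$ by $F_3$. Such a group is good \cite[I.2.6]{Ser97}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every diffeomorphism of $\RP$ has a unique orientation-preserving lift to the sphere. The resulting map from $\MCG(\RP,4)$ to the mapping class group of the sphere with eight marked points is injective \cite{GGM18}. So (3) implies (2) by Theorem~\ref{thm:W4}. That mapping class group is hierarchically hyperbolic \cite[Theorem 11.1]{BHS19}, so (2) implies (1). Finally (1) implies (3) by Corollary~\ref{cor:freeproducts}.
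\end{proof}

\begin{remark}[The outer automorphism of $\Out(W_4)$]\label{rem:exotic}
Conjugation by $\tau$ is an automorphism of $\Out(W_4)$ which exchanges $S_4$ and $S_4'$. The first of these groups permutes the four conjugacy classes of involutions of $W_4$ transitively, while the second fixes the class of $x_1$. So this automorphism is not inner. It therefore represents the unique nontrivial outer automorphism of $\Out(W_4)$ found in \cite{Gue}, which is thus induced by the reflection of $\RP$ in a line through three of the four marked points.
\end{remark}

\end{document}
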